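# Exact rotating black holes with deformed light cones in ghost-free parity-violating gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact rotating black holes in ghost-free parity-violating metric theories have been obtained from the Kerr solution by invertible conformal transformations, which cannot affect light rays. We construct invertible transformations of the metric alone that do change the light cones. We then prove that every sufficiently small, stationary, axisymmetric and circular deformation of Kerr with compact support outside the horizon is an exact vacuum solution of a pure metric theory with two degrees of freedom. One theory realizes a prescribed deformation over a whole compact range of subextremal rotating black holes, and the symmetry assumptions are necessary. As examples, we obtain black holes with independently shifted light-ring frequencies, and black holes whose shadow has one half equal to that of Kerr and the other half deformed.

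## I. Introduction

The weak interaction distinguishes left from right, and it is natural to ask whether gravity does too. Rotating black holes (BHs) are a good place to look, because a parity-violating interaction can remove the symmetry between their two hemispheres. The best-studied model, Chern-Simons gravity [1], has ghosts in general [2] and is treated as an effective theory. Its rotating BHs, and those of related theories, are mostly described by expansions in the coupling [3–5]. At first order, parity-odd curvature terms can make the shadow asymmetric [5].

Tahara, Takahashi, Minamitsuji and Motohashi found exact solutions by another route [6]. They applied to general relativity (GR) the invertible transformation $\bar g=\Omega(\mathcal C,\mathcal P)g$ of Ref. [7], where $\mathcal C$ is the square of the Weyl tensor and $\mathcal P$ is the Pontryagin scalar. An invertible transformation preserves the number of degrees of freedom [8,9], so the resulting *conformal Kerr* metric solves a ghost-free theory of the metric alone. Its geodesics, scalar quasinormal modes and inspirals have since been studied [10–12]. The construction supplies only one free function, however, and leaves every light ray as it is in Kerr.

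Light cones can be changed by disformal transformations [13]. Many invertible ones are known [7,14,15], and they have produced rotating BHs [16–18]. A theory can also be built around a prescribed metric with the help of a scalar field [19]. All of these use a field besides the metric. For the metric alone, the invertible curvature-dependent transformations that we know of in the literature are conformal. Invertibility is a strong condition [20]: even $\bar g=F(R)g$ has no local inverse [21].

Here we remove the restriction to conformal transformations. We regard the metric as a conformal class together with an unconstrained scalar, namely a Weyl invariant. We change the conformal class with the help of that scalar, and then rescale the result so that the invariant regains its original value. The general mechanism, in which derivatives enter only through quantities that can be recovered afterwards, is that of Refs. [7,15]. The new ingredient is the compensating rescaling. It gives enough transformations to deform all four free functions of a circular metric.

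In §II we construct the transformations and prove the main theorem. In §III we study light rays in the new solutions, and §IV contains our conclusions. Three appendices supply the computations on Kerr and the technical steps of the proof.

## II. Black holes in parity-violating gravity from non-conformal transformations

### A. Transformation law

Spacetime is four-dimensional and oriented. The *jet* of a metric at a point is the list of its components and their derivatives there. A *local* scalar or tensor is a smooth function of finitely many of these, defined on an open set of jets and covariant under orientation-preserving diffeomorphisms.

A local transformation $g\mapsto T[g]$ is *invertible on a family of metrics* if there is a local transformation $T^{-1}$ such that $T^{-1}\circ T$ and $T\circ T^{-1}$ are the identity on open sets containing the jets of the family and of its image, respectively. These identities hold off shell and for metrics without any symmetry.

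As in Ref. [6], such a transformation defines a theory for the physical metric $\bar g$,

$$
S[\bar g]:=S_{\rm EH}\big[T^{-1}[\bar g]\big]. \tag{1}
$$

Let $L$ be the linearization of $T^{-1}$. The field equations of (1) are obtained by applying the adjoint $L^\dagger$ to the Einstein equations for $T^{-1}[\bar g]$. The linearization of $T$ is a differential operator inverse to $L$, so $L^\dagger$ also has a differential operator as its inverse. The two sets of equations are therefore equivalent. On its domain, the theory has the two degrees of freedom of GR and no Ostrogradsky ghost [8,9].

**Disformal transformations.** A local scalar $\mathsf x$ has *weight one* if

$$
\mathsf x[e^{2\sigma}g]=e^{\sigma}\,\mathsf x[g] \tag{2}
$$

for every function $\sigma$. An example is $(\mathcal C^2+\mathcal P^2)^{-1/8}$. Fix a positive scalar of weight one. For a metric $g$ and a positive function $x$, define

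$$
\mathcal N_1(g;x):=\big(x/\mathsf x[g]\big)^2\,g . \tag{3}
$$

This is the unique metric conformal to $g$ on which $\mathsf x$ takes the value $x$. A metric is thus equivalent to its conformal class together with the freely specifiable function $x$.

Suppose that $X:=g^{\mu\nu}\partial_\mu x\,\partial_\nu x>0$, and write

$$
g=q+\frac{dx^2}{X},\qquad n^\mu:=\frac{\nabla^\mu x}{X}. \tag{4}
$$

Here $q$ is the metric induced on the level sets of $x$, and $n(x)=1$. At fixed $x$, consider the rescalings

$$
q+\frac{dx^2}{X}\ \longmapsto\ e^{2\sigma}\Big(q+e^{2\nu}\frac{dx^2}{X}\Big) \tag{5}
$$

with arbitrary functions $\sigma$ and $\nu$. They leave $n$ unchanged and multiply $q$ by $e^{2\sigma}$. Hence they preserve the trace-free part $A$ of the endomorphism $\frac12q^{-1}\mathcal L_nq$ of the level sets, and also the scalars

$$
F_0:=\operatorname{tr}A^2,\qquad F_{j+1}:=n(F_j). \tag{6}
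$$

For any smooth function $f=f(x,F_0,\dots,F_N)$, set

$$
T^{\rm D}_f[g]:=\mathcal N_1\Big(q+e^{2f}\frac{dx^2}{X};\,x\Big),\qquad x=\mathsf x[g]. \tag{7}
$$

The inverse of $T^{\rm D}_f$ is $T^{\rm D}_{-f}$. Indeed, $\bar g=T^{\rm D}_f[g]$ satisfies $\mathsf x[\bar g]=x$ by construction. It differs from $g$ by a rescaling (5), so it has the same $F_j$ and the same value of $f$. Multiplying the $dx^2$ term of $\bar g$ by $e^{-2f}$ gives a metric conformal to $g$. Then $\mathcal N_1(\,\cdot\,;x)$ returns $g$ itself.

For example, with $x=(\mathcal C^2+\mathcal P^2)^{-1/8}$ and any $f(x)$, the transformation is

$$
\bar g=\left[\frac{(\mathcal C^2+\mathcal P^2)[\tilde g]}{(\mathcal C^2+\mathcal P^2)[g]}\right]^{1/4}\tilde g,\qquad
\tilde g_{\mu\nu}=g_{\mu\nu}+\big(e^{2f(x)}-1\big)\frac{\partial_\mu x\,\partial_\nu x}{X}. \tag{8}
$$

It is invertible wherever $X>0$ and both invariants are nonzero. It changes the light cones wherever $f\neq0$.

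**Kerr-Schild transformations.** On a stationary axisymmetric metric, (7) only rescales the $(t,\varphi)$ block. To deform that block we extract a second free scalar. Choose smooth functions $J$ and $G$ of finitely many $F_j$, and put

$$
\mathsf y[g;x]:=G\,\frac{q^{-1}(dJ,dJ)}{X}, \tag{9}
$$

where $q^{-1}$ is the inverse metric on the level sets. We assume $\mathsf y>0$. Under (5), $\mathsf y$ is multiplied by $e^{2\nu}$. For positive functions $x$ and $y$, the metric

$$
\mathcal N_2(g;x,y):=\mathcal N_1\Big(q+\frac{y}{\mathsf y[g;x]}\,\frac{dx^2}{X};\,x\Big) \tag{10}
$$

is therefore the unique rescaling (5) of $g$ on which $\mathsf x=x$ and $\mathsf y=y$.

Suppose that $dx$ and $dy$ span a spacelike plane. Their common kernel $V$ is then timelike, with induced metric $g_V$. Let $m$ be the vector orthogonal to $V$ with $m(x)=0$ and $m(y)=1$. Let $\ell$ span one of the two null lines in $V$. The choice of line is covariant, because $dx\wedge dy$ and the spacetime orientation together orient $V$. Where the denominator is nonzero, define

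$$
Z_{\mu\nu}:=\frac{\ell_\mu\ell_\nu}{g([m,\ell],\ell)},\qquad
E_0:=\tfrac12\operatorname{tr}\big(g_V^{-1}\mathcal L_mg_V\big)-m\big(\ln g(m,m)\big),\qquad
E_{j+1}:=m(E_j). \tag{11}
$$

Since $\ell$ is null, $Z$ does not depend on its normalization. At fixed $x$ and $y$, these objects behave as follows.

- Under (5), $V$, $m$ and the line of $\ell$ are unchanged, and $Z$ is multiplied by $e^{2\sigma}$. Each of the two terms in $E_0$ changes by $2m(\sigma)$, so the $E_j$ are invariant.
- Under $g\mapsto g+fZ$, the objects $V$, $m$, $\ell_\mu$, $g(m,m)$ and the area form of $g_V$ are unchanged. Hence $Z$ and the $E_j$ are invariant.

For any smooth function $f=f(x,y,E_0,\dots,E_N)$, set

$$
T^{\rm KS}_f[g]:=\mathcal N_2(g+fZ;\,x,y),\qquad x=\mathsf x[g],\quad y=\mathsf y[g;x]. \tag{12}
$$

The inverse is $T^{\rm KS}_{-f}$. To see this, note that the image has the form $\bar g=e^{2\sigma}(g+fZ+b\,dx^2)$ for some functions $\sigma$ and $b$. It has the same $x$, $y$ and $f$ as $g$, and $\bar Z=e^{2\sigma}Z$. Thus $\bar g-f\bar Z$ is a rescaling (5) of $g$, which $\mathcal N_2$ maps back to $g$.

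### B. Application to the Kerr metric

The Kerr family is

$$
g^{\rm K}=-\frac{\Delta}{\rho^2}\big(dt-a\sin^2\theta\,d\varphi\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\big[a\,dt-(r^2+a^2)d\varphi\big]^2, \tag{13}
$$

where

$$
p:=a\cos\theta,\qquad \rho^2:=r^2+p^2,\qquad \Delta:=r^2-2Mr+a^2,\qquad Y:=a^2-p^2 .
$$

We take $0<a<M$ and denote the roots of $\Delta$ by $r_\pm$. We consider the region $r>a$, which includes the future horizon in ingoing coordinates. The exterior points of all these BHs, modulo $t$ and $\varphi$, form the manifold with boundary

$$
\Sigma:=\{(M,a,r,p):\ 0<a<M,\ r>r_+,\ |p|\le a\}.
$$

Its boundary is the rotation axis. We call a tensor *circular* if it is invariant under shifts of $t$ and $\varphi$ and under $(t,\varphi)\to(-t,-\varphi)$.

**Theorem.** *For every compact set $K\subset\Sigma$ there are an integer $k$ and a number $\epsilon_0>0$ with the following property. Let $h_{M,a}$ be a smooth family of circular symmetric tensors, supported in $K$, with $\|h\|_{C^k}<\epsilon_0$. Then there is a single local transformation $T$, invertible on the Kerr family, such that for all $0<a<M$*

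$$
T[g^{\rm K}_{M,a}]=g^{\rm K}_{M,a}+h_{M,a}, \tag{14}
$$

*up to a coordinate transformation supported in a compact subset of $\Sigma$. In particular, all these metrics are exact vacuum solutions of one ghost-free theory (1). For some $c>0$, $T$ is the identity on every jet with $|\mathcal C+i\mathcal P|<c$.*

*Conversely, the image of a Kerr metric under any local transformation is circular.*

The converse follows from covariance. The maps that define circularity are orientation-preserving isometries of $g^{\rm K}$, so they are isometries of $T[g^{\rm K}]$.

The direct statement uses four facts about Kerr, which are derived in Appendices A and B.

1. There are four local scalars of weight one, $\Phi=(\mathsf M,\mathsf a,\mathsf r,\mathsf p)$, that take the values $(M,a,r,p)$ on Kerr.
2. For $\mathsf x=\mathsf p+\mathsf M$, four of the $F_j$ are coordinates on $\Sigma$ near any point off the axis. For $\mathsf x=\mathsf r$, four of $x,F_0,F_1,\dots$ are coordinates near any point on the axis.
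3. Near any point off the axis, with $\mathsf x=\mathsf p+\mathsf M$, one can choose $J$ and $G$ so that $y=r$ on Kerr. Four of $x,y,E_0,E_1,\dots$ are then coordinates on $\Sigma$.
4. The function $\omega:=-g_{t\varphi}/g_{\varphi\varphi}$ satisfies $\partial_r\omega<0$ on $\Sigma$.

We call a family of circular metrics *near Kerr* if it equals $g^{\rm K}$ outside a fixed compact subset of $\Sigma$ and is sufficiently close to $g^{\rm K}$ in the $C^\infty$ topology. We will perform finitely many operations, each continuous in that topology, so they keep families near Kerr. Independence of differentials is an open condition. The coordinate systems in facts 2 and 3 therefore remain coordinate systems on fixed smaller neighborhoods for all families near Kerr.

Write $\gamma\sim\gamma'$ if a transformation with the properties in the theorem maps the family $\gamma$ to $\gamma'$, up to a coordinate transformation. This relation is transitive by covariance. We first prove a local statement.

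**Claim.** *Each point of $\Sigma$ has a compact neighborhood $B$ such that $\gamma\sim\gamma'$ whenever $\gamma$ and $\gamma'$ are near Kerr and agree outside $B$.*

The transformations below are built over an open patch of $\Sigma$ and are the identity outside a compact part of it. Appendix C shows how to extend them to the whole family.

*Step 1: the scale.* For $\gamma$ near Kerr, $\Phi[\gamma]$ embeds $\Sigma$ in $\mathbb R^4$. A small function $\sigma$ of compact support on $\Sigma$ can therefore be written as $f(\Phi[\gamma])$, where $f$ is small and compactly supported in $\mathbb R^4$. At the axis this uses a smooth extension across the boundary [22].

The conformal transformation $g\mapsto e^{2f(\Phi[g])}g$ is of the type introduced in Ref. [7]. It sends $\Phi$ to $e^{f(\Phi)}\Phi$. For $f$ small in $C^1$ this is a diffeomorphism of $\mathbb R^4$, so the transformation is invertible. Thus $\gamma\sim e^{2\sigma}\gamma$, and it suffices to match conformal classes.

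*Step 2: the $(t,\varphi)$ block.* Off the axis, this block can be written as

$$
\gamma_{\varphi\varphi}\,(d\varphi-\omega_+dt)(d\varphi-\omega_-dt),\qquad \omega_++\omega_-=2\omega . \tag{15}
$$

Its conformal class is determined by $\omega_\pm$. By fact 4, at least one of $\partial_r\omega_\pm$ is nonzero on Kerr at the given point. Say $\partial_r\omega_-\ne0$; the other case is symmetric. Take $B$ inside a patch where this inequality and facts 2 and 3 hold.

A small change of the coordinate $r$, equal to the identity outside $B$, makes the function $\omega_-$ of $\gamma'$ equal to that of $\gamma$. To match $\omega_+$, apply (12) to $\gamma$ with $\ell=\partial_t+\omega_-\partial_\varphi$. Here $V$ is spanned by $\partial_t$ and $\partial_\varphi$, and $[m,\ell]=m(\omega_-)\partial_\varphi$. Since $m=\partial_r$ on Kerr, $m(\omega_-)\ne0$. We find

$$
Z=\frac{\gamma_{\varphi\varphi}(\omega_--\omega_+)}{2\,m(\omega_-)}\,(d\varphi-\omega_-dt)^2 .
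$$

Adding $fZ$ to (15) leaves $\omega_-$ fixed and gives

$$
\omega_+\ \longmapsto\ \frac{\omega_++\mu\,\omega_-}{1+\mu},\qquad \mu:=\frac{f\,(\omega_--\omega_+)}{2\,m(\omega_-)} . \tag{16}
$$

The normalization $\mathcal N_2$ does not alter $\omega_\pm$. By fact 3, $f$ can be any function on the patch. We can therefore solve (16) for $f$ and obtain the $\omega_+$ of $\gamma'$.

At a point on the axis, a coordinate transformation alone matches the conformal classes of the two blocks, as shown in Appendix C.

*Step 3: the $(r,\theta)$ block.* After Step 2 and a rescaling, $\gamma'-\gamma$ is a combination of $dr^2$, $dr\,dp$ and $dp^2$ with small smooth coefficients supported in $B$. Appendix C confirms this at the axis. For $i=0,1,2$, take the positive scalars of weight one

$$
\mathsf x_i=\mathsf p+\mathsf M+\lambda_i\,\mathsf r\quad\text{(off the axis)},\qquad
\mathsf x_i=\mathsf r+\lambda_i\,\mathsf p\quad\text{(at the axis)}.
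$$

The $\lambda_i\ge0$ are distinct constants, fixed in advance and small enough that the coordinate property in fact 2 holds for each $\mathsf x_i$. Let $x_i^{\rm K}$ be the value of $\mathsf x_i$ on Kerr. The three tensors $(dx_i^{\rm K})^2$ span the same space as $dr^2$, $dr\,dp$ and $dp^2$. Hence

$$
\gamma'=\gamma+\sum_{i=0}^2b_i\,(dx_i^{\rm K})^2 , \tag{17}
$$

with small $b_i$ supported in $B$.

We add these terms one at a time. Before adding the $i$th term, use Step 1 to rescale the current metric so that $\mathsf x_i$ equals $x_i^{\rm K}$ exactly, and rescale the coefficients $b_j$ along with it. Then apply (7) with $e^{2f}=1+b_iX$, which fact 2 allows. The result is conformal to the current metric plus $b_i(dx_i^{\rm K})^2$. After three such operations and a last use of Step 1 we reach $\gamma'$. This proves the claim.

To finish the proof, cover $K$ by the interiors of finitely many sets $B_\alpha$ from the claim, and take a subordinate partition of unity $\chi_\alpha$. For small $h$, the families

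$$
g^{\rm K},\qquad g^{\rm K}+\chi_1h,\qquad g^{\rm K}+(\chi_1+\chi_2)h,\qquad\dots,\qquad g^{\rm K}+h
$$

are near Kerr, and consecutive ones agree outside one $B_\alpha$. Hence $g^{\rm K}\sim g^{\rm K}+h$. Every $C^\infty$ neighborhood of zero contains a $C^k$ ball for some $k$, which gives $k$ and $\epsilon_0$. ∎

No expansion in $h$ or in the spin has been made. The deformation is small but finite, and $T$ is a composition of finitely many transformations of finite order. If $g^{\rm K}+h$ has no equatorial reflection symmetry, $T$ cannot commute with reflections and so must violate parity. One may also compose $T$ with the conformal transformation of Ref. [6]. This gives the exact solutions $\Omega\,(g^{\rm K}+h)$, with $\Omega$ evaluated on $g^{\rm K}+h$. Their deformation extends to the horizon and to infinity, and they reduce to conformal Kerr for $h=0$.

## III. Geodesics

Following Ref. [6], we take test particles to move on geodesics of $\bar g$. We concentrate on light rays, for which conformal Kerr and Kerr cannot be distinguished. Each deformation below is understood to be cut off smoothly outside a compact range of $(M,a)$.

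### A. Circular photon orbits

A circular photon orbit is a critical point of $\omega_+$ or $\omega_-$ in the $(r,\theta)$ plane, and the critical value is its angular velocity [23]. Let $\chi(r,\theta)$ be a bump function, supported off the axis, that equals one near both light rings of Kerr. In the block (15) of the Kerr metric, replace

$$
\omega_\pm\ \longmapsto\ \omega_\pm+\epsilon_\pm\,\chi . \tag{18}
$$

For small $\epsilon_\pm$, the theorem shows that this metric is an exact solution. Its prograde and retrograde light rings have angular velocities shifted by exactly $\epsilon_+$ and $\epsilon_-$. The two shifts are independent and may depend smoothly on $M$ and $a$ in any way.

### B. Shadow

Next, let $\bar g$ be the metric (13) with

$$
\Delta\ \longmapsto\ \bar\Delta:=\Delta+\epsilon\,D(r,\theta), \tag{19}
$$

where $D$ is a smooth function of $r$ and $\cos\theta$ with compact support in $r>r_+$. This is an exact solution for all sufficiently small $\epsilon$.

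Consider a photon with unit energy, angular momentum $\xi$ and momenta $k_r$, $k_\theta$. In Mino time its motion is generated by

$$
\mathcal H=\frac12\Big(\bar\Delta k_r^2-\frac{\mathcal V^2}{\bar\Delta}+\mathcal K\Big)=0,\qquad
\mathcal V:=r^2+a^2-a\xi,\qquad
\mathcal K:=k_\theta^2+\frac{(\xi-a\sin^2\theta)^2}{\sin^2\theta}. \tag{20}
$$

Hamilton's equations give $\dot{\mathcal K}=-\epsilon\,k_\theta\,\partial_\theta D\,(k_r^2+\mathcal V^2/\bar\Delta^2)$. Away from radial turning points, this becomes

$$
\frac{d\mathcal K}{dr}=-\epsilon\,\frac{d\theta}{dr}\,\partial_\theta D\ \frac{2\mathcal V^2-\bar\Delta\mathcal K}{\bar\Delta^2}. \tag{21}
$$

Place an observer at $\theta=\pi/2$ and $r=r_{\rm o}$, and label directions by $\xi$ and $\beta:=k_\theta$. At the observer, $\mathcal K=\beta^2+(\xi-a)^2$. In Kerr, a ray traced backward reaches the horizon when $\mathcal K<\mathcal K_{\rm c}(\xi):=\min_{r>r_+}\mathcal V^2/\Delta$. The edge of the shadow is

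$$
\beta=\pm\beta_0(\xi),\qquad \beta_0^2=\mathcal K_{\rm c}-(\xi-a)^2,
$$

and for rays on this edge the minimum is attained at $r\le4M$ [24].

Now let $D$ be supported in the northern part, $\theta<\pi/2$, of a shell $r_1<r<r_2$ with $4M<r_1<r_2<r_{\rm o}$. For rays near the edge, $\mathcal V^2-\Delta\mathcal K$ is strictly positive in the shell. By (21), $\mathcal K$ changes only by $O(\epsilon)$ there, so these rays cross the shell without turning. In particular, a backward ray that turns around at $r<r_1$ escapes. The edge of the shadow is therefore fixed by the exact condition that $\mathcal K=\mathcal K_{\rm c}(\xi)$ at $r=r_1$.

Along a Kerr ray, $z=\cos\theta$ obeys

$$
\ddot z=-\big(\beta^2+\xi^2-a^2+2a^2z^2\big)z .
$$

The coefficient is bounded for rays near the edge, and the Mino time from $r_1$ to $r_{\rm o}$ is $O(1/r_1)$. Choose $r_1/M$ large. By Sturm comparison, a ray with $\beta\neq0$ then stays in one hemisphere between $r_1$ and the observer.

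Rays with $\beta<0$ pass through the southern hemisphere and miss the support of $D$ on their way to the observer. The corresponding half of the edge is therefore exactly $\beta=-\beta_0(\xi)$.

For the other half, fix $\xi$ with $\beta_0(\xi)>0$. The implicit function theorem and (21) give

$$
\beta^2=\beta_0^2-\epsilon\int_{r_1}^{r_2}\frac{d\theta_0}{dr}\,\partial_\theta D\ \frac{2\mathcal V^2-\Delta\mathcal K_{\rm c}}{\Delta^2}\,dr+O(\epsilon^2), \tag{22}
$$

where the integral is taken along the Kerr ray $\theta_0(r)$ with $\beta=\beta_0$. Choose $D=\chi\cdot(\theta-\theta_0(r))$, with $\chi\ge0$ a small bump around a point of this ray where $d\theta_0/dr\ne0$. The integrand then has one sign, and the integral is nonzero.

For all small $\epsilon\neq0$, one half of the shadow edge thus coincides with that of Kerr while the other half does not. This is a change of shape and not a displacement on the sky. It occurs neither for conformal Kerr nor for the separable reflection-asymmetric metrics of Ref. [25], whose shadows remain symmetric.

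## IV. Conclusions

We have constructed two classes of invertible transformations of the metric alone, (7) and (12), that change the light cones. Together with conformal transformations, they map Kerr to any sufficiently small circular deformation with compact support in the exterior. The support may meet the photon region, the ergoregion and the axis. Within this class, the absence of ghosts in vacuum places no condition on the geometry, and parity violation can show up in the motion of light in an exact solution.

Some limitations remain. The theories are designed for the given deformation and contain smooth cutoff functions. They are defined on an open set of jets, which contains the solutions and all jets with small Weyl invariants. Non-conformal deformations that reach the horizon or change the multipole moments are not covered. Finally, as in Ref. [6], the vacuum dynamics is equivalent to GR, and the new effects arise because matter couples to $\bar g$. The backreaction of such matter is expected to spoil the degeneracy, so our statement about ghosts concerns the vacuum theory and our geodesics describe test particles.

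## Appendix A: Conformally covariant coordinates for the Kerr family

The mass, spin and position in Kerr can be read off from curvature invariants [26], and its conformal class has a covariant characterization [27]. We need a version of the first result in which every quantity has weight one.

Let $Q$ be the complex $3\times3$ matrix formed from the electric and magnetic parts of the Weyl tensor, with $8\operatorname{tr}Q^2=\mathcal C+i\mathcal P$. On Kerr its eigenvalues are $(-2,1,1)\,M/(r+ip)^3$, in agreement with the sign of $\mathcal P$ in Ref. [6]. Define

$$
\Psi:=-\frac{\operatorname{tr}Q^3}{\operatorname{tr}Q^2},\qquad u:=-\frac13\arg\Psi,\qquad \hat g:=|\Psi|\,g .
$$

Under $g\to e^{2\sigma}g$ we have $\Psi\to e^{-2\sigma}\Psi$. Hence $u$, $\hat g$, the scalar $U:=\hat g^{-1}(du,du)$ and the Ricci scalar $\hat R$ of $\hat g$ are conformally invariant.

On Kerr, $|\Psi|=M/\rho^3$ and $u=\arctan(p/r)$. For $r>a$ we have $|u|<\pi/4$, so the principal branch of the argument applies. Using $g^{rr}=\Delta/\rho^2$ and $g^{pp}=Y/\rho^2$, we find

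$$
U=\frac{r^2Y+p^2\Delta}{M\rho^3}=\frac{a^2}{M\rho}-2\cos u\,\sin^2u .
$$

Since Kerr is Ricci flat, $\hat R=-6|\Psi|^{-3/2}\Box|\Psi|^{1/2}$. On functions of $r$ and $p$, $\rho^2\Box=\partial_r\Delta\,\partial_r+\partial_pY\partial_p$. Therefore

$$
\hat R=\frac{9}{M\rho}\Big[(r\Delta)'+(pY)'-\frac72\,\frac{r^2\Delta+p^2Y}{\rho^2}\Big]
=9\Big[-\frac{\rho}{2M}\cos2u-\frac{3a^2}{2M\rho}-4\cos u+7\cos^3u\Big].
$$

It follows that the conformal invariants

$$
\alpha:=U+2\cos u\,\sin^2u,\qquad
\varrho:=\frac{14\cos^3u-8\cos u-3\alpha-\frac29\hat R}{\cos2u}
$$

equal $a^2/(M\rho)$ and $\rho/M$ on Kerr. Both are positive. The scalars in fact 1 are

$$
\mathsf M:=\big(|\Psi|\varrho^3\big)^{-1/2},\qquad
\mathsf a:=\mathsf M\sqrt{\alpha\varrho},\qquad
\mathsf r:=\mathsf M\varrho\cos u,\qquad
\mathsf p:=\mathsf M\varrho\sin u .
$$

They have weight one and are smooth near every Kerr jet with $r>a$.

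## Appendix B: Invariants of the level sets

Introduce the one-forms

$$
e^0=\frac{\sqrt\Delta}{\rho}\big(dt-a\sin^2\theta\,d\varphi\big),\qquad
e^3=\frac{\sin\theta}{\rho}\big[(r^2+a^2)d\varphi-a\,dt\big],
$$

so that $d\varphi=a\,e^0/(\rho\sqrt\Delta)+e^3/(\rho\sin\theta)$. For $x=r$ we have $n=\partial_r$, and

$$
\tfrac12\mathcal L_nq=\frac r{\rho^2}\,q-\kappa\,(e^0)^2+2b\,e^0e^3,\qquad
\kappa=\frac{\Delta'}{2\Delta}-\frac{2r}{\rho^2},\qquad b=\frac r{\rho^2}\sqrt{\frac Y\Delta}.
$$

For $x=p+M$ we have $n=\partial_p$, and

$$
\tfrac12\mathcal L_nq=\frac p{\rho^2}\,q+\kappa\,(e^3)^2-2b\,e^0e^3,\qquad
\kappa=-\frac pY-\frac{2p}{\rho^2},\qquad b=\frac p{\rho^2}\sqrt{\frac\Delta Y}.
$$

In both cases $F_0=\frac23\kappa^2-2b^2$, which is a rational function.

To prove fact 2, let $\delta=(\delta M,\delta a,\delta r,\delta p)$ be a tangent vector that annihilates all the scalars in question at a point. We must show that $\delta=0$. Extend $\delta$ as a constant vector field. The $F_j$ are the successive $r$-derivatives or $p$-derivatives of $F_0$. Hence $\delta F_0$, as a rational function of that one variable, has zero Taylor series and vanishes identically. If $F_0$ has a double pole whose position moves relative to the variable under $\delta$, then $\delta F_0$ has a triple pole. So no such motion is possible.

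*On the axis, with $x=r$.* The condition $\delta x=0$ gives $\delta r=0$. At $Y=0$, the function $F_0$ has double poles at $r=r_\pm$ with coefficient $1/6$, and at $r=\pm ip$ with coefficient $2/3$. These four points are distinct. Thus $\delta r_\pm=0$ and $\delta p=0$. Since $r_++r_-=2M$ and $r_+r_-=a^2$, we get $\delta=0$.

*Off the axis, with $x=p+M$.* The function $F_0$ has double poles at $p=\pm a$ with coefficient $1/6$. It also has double poles at $p=\pm ir$, with coefficient $\frac23-\frac{\Delta}{2(r^2+a^2)}>0$. Thus $\delta p=\pm\delta a$ and $\delta p=\pm i\,\delta r$ for both signs, so $\delta p=\delta a=\delta r=0$. Finally, $\partial_MF_0=4rp^2/(\rho^4Y)$ is not identically zero, so $\delta M=0$.

For fact 3, note that four of the $F_j$ are local coordinates on $\Sigma$ off the axis. We can therefore choose functions of them with $J=r$ and $G=rY/\Delta$ on Kerr. As $q^{-1}(dr,dr)/X=\Delta/Y$, this gives $y=r$ and $m=\partial_r$. The area density of $g_V$ is $\sqrt\Delta\sin\theta$, and $g(m,m)=\rho^2/\Delta$. Hence

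$$
E_0=\frac{3\Delta'}{2\Delta}-\frac{2r}{\rho^2}.
$$

If $\delta$ annihilates $y$ and all $E_j$, then $\delta r=0$ and the simple poles of $E_0$ at $r_\pm$ do not move. This gives $\delta M=\delta a=0$, and then $\delta x=0$ gives $\delta p=0$.

Fact 4 follows from

$$
\frac{2Ma}{\omega}=r^3+a^2(1+\cos^2\theta)\,r+2Ma^2\sin^2\theta+\frac{a^4\cos^2\theta}{r},
$$

whose $r$-derivative is positive for $r>a$.

## Appendix C: Regularity on the axis and extension by the identity

**The axis.** Near the axis, use the smooth coordinates $w_1+iw_2=\sin\theta\,e^{i\varphi}$ and put $w=\sin^2\theta$. Circularity means invariance under $O(2)$ acting on $(w_1,w_2)$, with reflections accompanied by $t\to-t$. A smooth circular metric therefore has the form

$$
c_1dt^2+2c_2\,w\,dt\,d\varphi+c_3\Big(\frac{dw^2}{4w}+w\,d\varphi^2\Big)+c_4dr^2+2c_5\,dr\,dw+c_6dw^2 .
$$

By Whitney's theorem on even functions [28], the $c_i$ are smooth in $(r,w)$. Near Kerr, $c_1<0<c_3$ close to the axis. The conformal class of the $(t,\varphi)$ block is determined by

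$$
\omega=-\frac{c_2}{c_3},\qquad W:=\frac4{(\omega_+-\omega_-)^2}=\frac{c_3^2}{c_2^2w-c_1c_3}\,w .
$$

By fact 4, $(\omega,W)$ are coordinates on the half-plane $w\ge0$ near the axis.

Let $\gamma$ and $\gamma'$ be near Kerr and agree outside a small neighborhood $B$ of a point on the axis. The map $\psi=(\omega',W')^{-1}\circ(\omega,W)$ is close to the identity and equals it outside $B$. It multiplies $w$ by a smooth positive function $s$. It thus lifts to a smooth diffeomorphism of spacetime that multiplies $(w_1,w_2)$ by $\sqrt s$.

The metrics $\psi^*\gamma'$ and $\gamma$ have the same ratios $c_1:c_2:c_3$. After a rescaling they differ only in $c_4$, $c_5$ and $c_6$. Since $dw=-2p\,dp/a^2$, the difference has the form required in Step 3.

**Extension.** Suppose that $T$ is invertible near the jets of a family $\gamma$ over an open patch $O\subset\Sigma$. Suppose also that $T$ and $T^{-1}$ are the identity on an open set $\mathcal U$ containing the jets over $O\setminus B$, where $B\subset O$ is compact. The transformations in §II B have this property, with $B$ slightly enlarged if necessary. The reason is that they reduce to the identity wherever their arguments lie outside the support of $f$.

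Regard $\Sigma$ as a subset of $\mathbb R^4$, and take a small open neighborhood $O_1\subset\mathbb R^4$ of $B$. When $\gamma$ and $T[\gamma]$ are near Kerr, their maps $\Phi$ send $B$ into $O_1$, and send only points of $O$ into the closure $\overline{O_1}$. On these points $|\mathcal C+i\mathcal P|$ exceeds some $c>0$. Define the extended transformation by the following two rules.

- Use $T$ on the jets in its domain with $\Phi\in O_1$ and $|\mathcal C+i\mathcal P|>c$.
- Use the identity on $\mathcal U$, on the jets with $\Phi\notin\overline{O_1}$, and on all jets with $|\mathcal C+i\mathcal P|<c$.

Both sets are open and covariantly defined, and together they contain every jet of $\gamma$. They overlap only inside $\mathcal U$, where the two rules agree. Extend $T^{-1}$ in the same way. Near the jets over $B$ the two extensions are the original mutually inverse maps, and near all other jets of the family both are the identity. The extension is therefore invertible on the whole family.
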